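\documentclass[a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hA}{\hat{\mathbb{A}}}
\newcommand{\Pd}{P_{\rm d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\begin{document}

\title{Spectrum Structure of the Vlasov-Maxwell-Boltzmann Systems\\
through the Time-One Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorems of Li, Yang and Zhong on the spectrum of
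the linearized two-species and one-species Vlasov-Maxwell-Boltzmann systems for
hard spheres. After a rescaling of the density, the solution operator at time
one is norm continuous in the frequency down to zero, and it approaches the
uncoupled evolution at infinite frequency. One elementary lemma then counts the
eigenvalues and decomposes the semigroup, for both models and at all
frequencies. No estimate of the collision kernel, dispersion determinant or
inverse Laplace transform is needed. The proof also shows that the damping rate
of the electromagnetic modes is asymptotic to $\sqrt{\pi/(8e)}\,|\xi|^{-1}$ at
high frequency.
\end{abstract}

\tableofcontents

\section{Introduction}

A dilute plasma whose particles interact through collisions and through their
own electromagnetic field is described by the Vlasov-Maxwell-Boltzmann (VMB)
system. In the two-species model the densities $F_\pm(t,x,v)$, $x,v\in\R^3$,
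solve
\begin{equation}\label{two}
\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm(E+v\times B)\cdot\nabla_vF_\pm
=\cQ(F_\pm,F_++F_-),
\end{equation}
and the charge and current are $\rho=\int(F_+-F_-)dv$, $j=\int v(F_+-F_-)dv$.
In the one-species model the ions form a uniform background, and
\begin{equation}\label{one}
\partial_tF+v\cdot\nabla_xF+(E+v\times B)\cdot\nabla_vF=\cQ(F,F),
\end{equation}
with $\rho=\int Fdv-1$, $j=\int vFdv$. In both cases
\[
\partial_tE=\nabla_x\times B-j,\quad \partial_tB=-\nabla_x\times E,\quad
\nabla_x\cdot E=\rho,\quad\nabla_x\cdot B=0.
\]
The collision operator is that of hard spheres,
\[
\cQ(F,G)=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot n|
\big(F(v')G(v_*')-F(v)G(v_*)\big)\,dn\,dv_*,
\]
where $v'=v-[(v-v_*)\cdot n]n$ and $v_*'=v_*+[(v-v_*)\cdot n]n$.

Global solutions near a Maxwellian were constructed by Guo \cite{Guo} on the
torus and by Strain \cite{Strain} in $\R^3$. Decay rates were obtained by
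energy methods in \cite{Duan,DS}. Li, Yang and Zhong \cite{LYZ} then determined
the spectrum of both linearized systems near the imaginary axis, as Ellis and
Pinsky \cite{EP} had done for a neutral gas. There are two or nine eigenvalues
at low frequency, according to the model, and a gap at intermediate frequency.
At high frequency there are four eigenvalues near $\pm\ii|\xi|$, with damping
of order $|\xi|^{-1}$.

The proof in \cite{LYZ} studies the resolvent of the generator on an unbounded
half-plane. It uses different factorizations at low and high frequency, decay
estimates in $|\xi|$ and $|\operatorname{Im}\lambda|$, dispersion relations,
and a shift of contour in the inverse Laplace transform. Several steps are
imported from the Vlasov-Poisson-Boltzmann papers \cite{LYZ2,LYZ3}. The later
spectral studies of the VMB system \cite{CYZ,LYZ4,YZ} follow the same scheme.
For neutral gases, Gervais \cite{Ge} and Gervais and Lods \cite{GL} simplified
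the analysis of \cite{EP} by means of Kato's perturbation theory. Their setting
has neither the Coulomb singularity at $\xi=0$ nor eigenvalues that return to
the imaginary axis as $|\xi|\to\infty$.

The purpose of this paper is to give a simpler proof of the spectrum theorems
of \cite{LYZ}. We work with the solution operator $T(s)$ at time one, where
$s=|\xi|$. This operator is bounded, so the half-plane is replaced by a circle.
Once the density is rescaled, Duhamel's formula shows that $T(s)$ is norm
continuous on $[0,\infty)$. The Riemann-Lebesgue lemma shows that, as
$s\to\infty$, it approaches the direct sum of damped free transport and the
vacuum Maxwell flow. A Neumann series on the circle now gives the number of
eigenvalues and the exponential decay of the remainder at the same time. Only
the location of the eigenvalues remains. At low frequency each of them is
simple in its symmetry class, and one second order formula applies to all of
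them. The two degenerate damping rates, $s^4$ at low frequency and $s^{-1}$ at
high frequency, are read off from the energy identity.

Several ingredients come from earlier work. From \cite{LYZ} we keep the reduced
unknowns and their norm, the splitting into a free part and a compact part, the
exclusion of imaginary eigenvalues by dissipation, and the form of the dual
eigenvectors. The computation of the high frequency damping from the
dissipation near the resonant velocities is also modelled on that paper. The
rescaling of the density is the usual symmetrization of the Euler-Poisson
system, cf.\ \cite{Guo98}. The use of compact Duhamel terms to study the
spectrum of a transport semigroup goes back to J\"orgens \cite{Jo} and Vidav
\cite{Vi}, and their smallness at high frequency is a form of velocity
averaging \cite{GLPS}. Section \ref{s-low} is classical perturbation theory
\cite{Kato}, in the spirit of \cite{Ge,GL}. What we add is the uniform
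treatment of all frequencies through $T(s)$. Apart from textbook functional
analysis \cite{Kato,Pazy}, the only results used without proof are the
classical properties (L1)--(L3) below.

Section \ref{s-main} states the results, and Section \ref{s-spec} proves the
spectrum theorems. Section \ref{s-lin} deduces the decomposition of the
semigroup and the basic linear decay rates. The further applications in
\cite{LYZ}, including those to the nonlinear problem, are not revisited.

\section{Main results}\label{s-main}

\noindent\textbf{Notations:} We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the
inner product, linear in its first argument, and the norm of $L^2=L^2(\R^3_v)$
and of its products with $\C^n$. Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and
\[
\chi_0=\sqrt M,\qquad\chi_j=v_j\sqrt M\quad(j=1,2,3),\qquad
\chi_4=(|v|^2-3)\sqrt M/\sqrt6 .
\]
Let $P_0$ and $\Pd$ be the orthogonal projections on
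$N_0=\operatorname{span}\{\chi_0,\dots,\chi_4\}$ and on $\C\chi_0$, and put
$P_1=I-P_0$, $P_r=I-\Pd$. We write $\xi=s\omega$ with $s=|\xi|>0$. Eigenvalues
are counted with algebraic multiplicity.

The linearized collision operators
\[
Lf=M^{-1/2}\big[\cQ(M,\sqrt Mf)+\cQ(\sqrt Mf,M)\big],\qquad
L_1f=M^{-1/2}\cQ(\sqrt Mf,M)
\]
have the following properties, see \cite{CIP,SY}.
\begin{itemize}
\item[(L1)] Each has the form $K-\nu(v)$ on $\{f:\nu f\in L^2\}$, where $K$ is
compact and self-adjoint on $L^2$, $\nu$ is continuous, and
$\nu_0(1+|v|)\le\nu(v)\le\nu_1(1+|v|)$ with $\nu_0>0$.
\item[(L2)] Each commutes with complex conjugation and with orthogonal changes
of the variable $v$.
\item[(L3)] $\ker L=N_0$, $\ker L_1=\C\chi_0$, and for some $\mu\in(0,\nu_0]$,
\[
(Lf,f)\le-\mu\|P_1f\|^2,\qquad(L_1f,f)\le-\mu\|P_rf\|^2 .
\]
\end{itemize}
Inverses of $L$ and $L_1$ are taken on the orthogonal complements of their
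kernels.

\subsection{Two-species VMB system}

Put $F_++F_-=M+\sqrt Mf_1$ and $F_+-F_-=\sqrt Mf$ in \eqref{two}. After
linearization, $f_1$ decouples and solves the linearized Boltzmann equation.
The other unknowns satisfy, with $\cL=L_1$,
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\partial_tf+v\cdot\nabla_xf-\cL f=v\sqrt M\cdot E,\\
&\partial_tE=\nabla_x\times B-(f,v\sqrt M),\qquad\partial_tB=-\nabla_x\times E,\\
&\nabla_x\cdot E=(f,\chi_0),\qquad\nabla_x\cdot B=0 .
\end{aligned}\right.
\end{equation}
Take the Fourier transform in $x$. The last line determines the components of
the fields along $\omega$, and
$\hat V=(\hat f,\omega\times\hat E,\omega\times\hat B)$ solves
$\partial_t\hat V=\hA(\xi)\hat V$, where
\begin{equation}\label{Axi}
\hA(\xi)\begin{pmatrix}f\\X\\Y\end{pmatrix}=
\begin{pmatrix}
\cL f-\ii(v\cdot\xi)(f+s^{-2}\Pd f)-v\sqrt M\cdot(\omega\times X)\\
-\omega\times(f,v\sqrt M)+\ii\xi\times Y\\
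-\ii\xi\times X
\end{pmatrix}.
\end{equation}
This operator acts in $L^2\times\C^3_\xi\times\C^3_\xi$, where
$\C^3_\xi=\{y\in\C^3:y\cdot\xi=0\}$, with the inner product $(\cdot,\cdot)_\xi$
of the norm
\[
\|(f,X,Y)\|_\xi^2=\|f\|^2+s^{-2}\|\Pd f\|^2+|X|^2+|Y|^2 .
\]
The first result is \cite[Theorem 2.2]{LYZ}, with the limit \eqref{limit}
added.

\begin{thm}\label{thm2}
Let $\cL=L_1$.
\begin{enumerate}
\item[\rm(1)] There are $r_0,b>0$ such that, for $0<s\le r_0$, the spectrum of
$\hA(\xi)$ in $\re\lambda>-b$ consists of two eigenvalues. They extend
analytically to $|s|\le r_0$, and
\[
\lambda_1(s)=\lambda_2(s)=-as^2+O(s^3),\qquad a=-1/(L_1^{-1}\chi_2,\chi_2)>0 .
\]
\item[\rm(2)] There are $r_1,c_1,c_2>0$ such that, for $s\ge r_1$, the spectrum
in $\re\lambda>-\mu/2$ consists of four eigenvalues, with
\[
\beta_1(s)=\beta_2(s)=\overline{\beta_3(s)}=\overline{\beta_4(s)}
=-\ii s+O(s^{-1/2}),\qquad \frac{c_1}s\le-\re\beta_j(s)\le\frac{c_2}s .
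\]
More precisely,
\begin{equation}\label{limit}
\lim_{s\to\infty}s\re\beta_j(s)=-\sqrt{\frac{\pi}{8e}} .
\end{equation}
\item[\rm(3)] For arbitrary $0<r_0<r_1$ there is $\alpha>0$ such that the
spectrum lies in $\re\lambda\le-\alpha$ whenever $r_0\le s\le r_1$.
\end{enumerate}
\end{thm}

\subsection{One-species VMB system}

With $F=M+\sqrt Mf$, the linearization of \eqref{one} is \eqref{lin} with
$\cL=L$. The functions $h_j=P_1(v_1\chi_j)$, $1\le j\le4$, are nonzero. Put
$u_j=(L-\ii)^{-1}h_j\in N_0^\perp$. By (L3), the following constants are
positive:
\begin{gather*}
a_0=-(L^{-1}h_4,h_4),\qquad a_j=-\tfrac12(Lu_j,u_j)\quad(j=1,2),\qquad
a_3=-(L^{-1}h_2,h_2),\\
b_1=\tfrac12\big(\|u_1\|^2+\tfrac53\big),\qquad
b_2=\tfrac12\big(\|u_2\|^2+1\big).
\end{gather*}
The second result is \cite[Theorem 2.8]{LYZ}, again with \eqref{limit} added.

\begin{thm}\label{thm1}
Let $\cL=L$. There is $r_0>0$ such that, for $0<s\le r_0$, the spectrum of
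$\hA(\xi)$ in $\re\lambda>-\mu/2$ consists of nine eigenvalues. They extend
analytically to $|s|\le r_0$, and for real $s$
\[
\left\{\begin{aligned}
\lambda_0&=-a_0s^2+O(s^3),\\
\lambda_1&=\overline{\lambda_{-1}}=\ii+(-a_1+\ii b_1)s^2+O(s^3),\\
\lambda_4&=\lambda_5=\overline{\lambda_2}=\overline{\lambda_3}
=\ii+(-a_2+\ii b_2)s^2+O(s^3),\\
\lambda_6&=\lambda_7=-a_3s^4+O(s^5).
\end{aligned}\right.
\]
Parts {\rm(2)} and {\rm(3)} of Theorem \ref{thm2} hold without change.
\end{thm}

The same proof gives the decomposition of the semigroup in
\cite[Theorems 2.3 and 2.9]{LYZ}. For $U=(f,X,Y)$ put
$U^*=(\bar f,-\bar X,-\bar Y)$.

\begin{thm}\label{thmS}
In either model, let $r_0$ be small and $r_1$ large. There are eigenvectors
$\Psi_j(s,\omega)$ for $\lambda_j(s)$ and $\Phi_j(s,\omega)$ for $\beta_j(s)$,
uniformly bounded in $\|\cdot\|_\xi$, such that
$(\Psi_i,\Psi_j^*)_\xi=\delta_{ij}$, $(\Phi_i,\Phi_j^*)_\xi=\delta_{ij}$, and
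\[
e^{t\hA(\xi)}U=1_{\{s\le r_0\}}\sum_je^{t\lambda_j}(U,\Psi_j^*)_\xi\Psi_j
+1_{\{s\ge r_1\}}\sum_{j=1}^4e^{t\beta_j}(U,\Phi_j^*)_\xi\Phi_j+S_3(t,\xi)U .
\]
Here $\|S_3(t,\xi)U\|_\xi\le Ce^{-\kappa_0t}\|U\|_\xi$, with $C,\kappa_0>0$
independent of $t\ge0$ and $\xi\neq0$. The $\Psi_j$ are analytic in $s$. The
first component of $\Phi_j$ has norm $O(s^{-1/2})$ and is orthogonal to
$\chi_0$ and $\chi_4$.
\end{thm}

\section{Spectral analysis}\label{s-spec}

We treat the two models together and write $\cL=K-\nu$.

\subsection{Spectrum structure}

By (L2), a rotation reduces \eqref{Axi} to the case $\omega=(1,0,0)$. Set
\begin{equation}\label{change}
g=P_rf+\frac{\sqrt{1+s^2}}{s}\,\Pd f,\qquad p=-\omega\times X,\qquad q=-Y,
\end{equation}
and regard $p=(p_2,p_3)$ and $q=(q_2,q_3)$ as vectors of $\C^2$. This is a
unitary map onto the fixed space $H=L^2\times\C^2\times\C^2$ with its
unweighted norm. Since $\Pd v_1\Pd=0$,
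\[
sv_1(I+s^{-2}\Pd)=sP_rv_1P_r+(s+s^{-1})v_1\Pd+s\Pd v_1,
\]
and \eqref{change} turns each of the last two coefficients into
$\sqrt{1+s^2}$. Put
\[
Jg=(v_1\Pd+\Pd v_1)g=(g,\chi_0)\chi_1+(g,\chi_1)\chi_0,\quad
\theta(s)=\sqrt{1+s^2}-s,\quad\chi_\perp=(\chi_2,\chi_3).
\]
Then $\hA(\xi)$ is unitarily equivalent to $A(s)=D(s)+G(s)$, where
\begin{equation}\label{As}
D(s)\begin{pmatrix}g\\p\\q\end{pmatrix}=
\begin{pmatrix}-(\nu+\ii sv_1)g\\-\ii sq\\-\ii sp\end{pmatrix},\qquad
G(s)\begin{pmatrix}g\\p\\q\end{pmatrix}=
\begin{pmatrix}Kg+p\cdot\chi_\perp-\ii\theta(s)Jg\\-(g,\chi_\perp)\\0\end{pmatrix}.
\end{equation}
These formulas are regular at $s=0$. The domain
$\cD=\{(g,p,q):\nu g\in L^2\}$, normed by $\|\nu g\|+|p|+|q|$, does not depend
on $s$.

The semigroup $e^{tD(s)}$ multiplies $g$ by $e^{-t(\nu+\ii sv_1)}$ and is
unitary on $(p,q)$. The operators $G(s)$ are compact and uniformly bounded for
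$s\ge0$. Hence $A(s)$ generates a strongly continuous semigroup, and
\begin{equation}\label{duh}
e^{tA(s)}=e^{tD(s)}+\int_0^te^{\tau D(s)}G(s)e^{(t-\tau)A(s)}d\tau .
\end{equation}
It is a contraction semigroup, because of the energy identity
\begin{equation}\label{energy}
\re(A(s)U,U)=(\cL g,g)\le0,\qquad U=(g,p,q)\in\cD .
\end{equation}
Let $T(s)=e^{A(s)}$ be its value at time one.

\begin{lem}\label{lemT}
{\rm(1)} $T(s)-e^{D(s)}$ is compact.
{\rm(2)} $T(s)$ is continuous in operator norm on $[0,\infty)$.
{\rm(3)} $\|T(s)-e^{D(s)}\|\to0$ as $s\to\infty$.
\end{lem}

\begin{proof}
(1) The operator $G(s)$ is compact, and the two semigroups and their adjoints
are strongly continuous. So the integrand in \eqref{duh} is compact and norm
continuous in $\tau$.

(2) Since $t|v_1|e^{-t\nu}\le1/\nu_0$ and $|\theta'|\le1$, we have
\[
\|e^{tD(s)}-e^{tD(s')}\|+\|G(s)-G(s')\|\le C|s-s'|,\qquad0\le t\le1 .
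\]
Subtracting the formulas \eqref{duh} for $s$ and $s'$ and applying Gronwall's
inequality gives $\|T(s)-T(s')\|\le C|s-s'|$.

(3) Let $\psi\in L^2$, and let $\gamma$ be measurable with $|\gamma|\le1$.
Expanding the square gives
\begin{equation}\label{RL}
\Big\|\int_0^1\gamma(\tau)e^{-\tau(\nu\pm\ii sv_1)}\psi\,d\tau\Big\|^2
\le\int_0^1\!\!\int_0^1\Big|\int_{\R^3}e^{-\ii s(\tau-\tau')v_1}
e^{-(\tau+\tau')\nu}|\psi|^2dv\Big|\,d\tau\,d\tau'=:\eta_s(\psi)^2 .
\end{equation}
The right side does not involve $\gamma$. It tends to zero as $s\to\infty$, by
the Riemann-Lebesgue lemma and dominated convergence.

Let $(g,p,q)(t)=e^{tA(s)}U$ with $\|U\|\le1$. Given $\varepsilon>0$,
approximate the compact map $(g,p,q)\mapsto Kg+p\cdot\chi_\perp$ within
$\varepsilon$ by a finite sum $\sum_l(\cdot,U_l)\psi_l$ with $\|U_l\|=1$. By
\eqref{duh} and \eqref{RL},
\[
\|g(t)-e^{-t(\nu+\ii sv_1)}g(0)\|\le\varepsilon+\theta(s)+\sum_l\eta_s(\psi_l),
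\qquad0\le t\le1 .
\]
Since $\theta(s)\to0$, the left side is $o(1)$, uniformly in $t$ and $U$. This
settles the first component of $T(s)U-e^{D(s)}U$. By \eqref{duh}, the field
components are bounded by
\[
\sum_{k=2,3}\int_0^1|(g(\tau),\chi_k)|\,d\tau
\le o(1)+\sum_{k=2,3}\int_0^1\big|(g(0),e^{-\tau(\nu-\ii sv_1)}\chi_k)\big|\,d\tau
\le o(1)+\eta_s(\chi_2)+\eta_s(\chi_3).
\]
The last step is \eqref{RL}, with $\gamma(\tau)$ equal to the phase of the
inner product.
\end{proof}

The next lemma passes from the time-one map to the generator and the semigroup.

\begin{lem}\label{lemR}
Let $A$ generate a contraction semigroup on $H$, and put $T=e^A$. Let
$\kappa>0$, $m\ge1$, and let $T_0$ be a bounded operator with
$\|(z-T_0)^{-1}\|\le m$ for $|z|=e^{-\kappa}$. Assume that the spectral
projection $\Pi_0$ of $T_0$ for $|z|>e^{-\kappa}$ has finite rank $n$, and that
$\|T-T_0\|\le1/(4m^2)$. Then the spectral projection $\Pi$ of $T$ for
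$|z|>e^{-\kappa}$ is well defined and has rank $n$, and
\begin{equation}\label{split}
\|\Pi-\Pi_0\|\le2m^2\|T-T_0\|,\qquad\|e^{tA}(I-\Pi)\|\le2me^{-\kappa t}.
\end{equation}
The spectrum of $A$ in $\re\lambda>-\kappa$ consists of exactly $n$
eigenvalues, and their generalized eigenvectors span $\ran\Pi$.
\end{lem}

\begin{proof}
A Neumann series gives $\|(z-T)^{-1}\|\le2m$ on the circle, and
\begin{equation}\label{cauchy}
T^k(I-\Pi)=\frac1{2\pi\ii}\oint_{|z|=e^{-\kappa}}z^k(z-T)^{-1}dz,
\qquad k=0,1,\dots
\end{equation}
The case $k=0$ and the resolvent identity give the first bound in
\eqref{split}. In particular $\|\Pi-\Pi_0\|<1$, so the ranks agree. For
$k\le t<k+1$ we get
$\|e^{tA}(I-\Pi)\|\le\|T^k(I-\Pi)\|\le2me^{-\kappa(k+1)}$, which gives the
second bound.

By \eqref{cauchy}, $\Pi$ commutes with $e^{tA}$. On $\ker\Pi$, the integral
$\int_0^\infty e^{-\lambda t}e^{tA}dt$ inverts $\lambda-A$ whenever
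$\re\lambda>-\kappa$. On $\ran\Pi$, the generator is an $n\times n$ matrix, and
each of its eigenvalues satisfies $|e^\lambda|>e^{-\kappa}$.
\end{proof}

Write $A_0=A(0)$, and set
\[
\cN=\{0\}\times\{0\}\times\C^2\quad\text{if }\cL=L_1,\qquad
\cN=N_0\times\C^2\times\C^2\quad\text{if }\cL=L .
\]
The dimension of $\cN$ is two or nine. By \eqref{As}, both $\cN$ and
$\cN^\perp$ are invariant under $A_0$, and $A_0$ is skew-adjoint on $\cN$. For
one species $A_0$ acts as $L$ on $\cN^\perp$, so that
$\|T(0)|_{\cN^\perp}\|\le e^{-\mu}$.

\begin{lem}\label{lemG}
For $s>0$, the spectral radius of $T(s)$ is less than one. So is that of
$T(0)|_{\cN^\perp}$.
\end{lem}

\begin{proof}
For $s=0$ only the case $\cL=L_1$ remains. By Lemma \ref{lemT}(1), the
contraction in question is a compact perturbation of an operator of norm at
most $e^{-\nu_0}$. A point of its spectrum on the unit circle is therefore an
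eigenvalue with a finite-dimensional eigenspace. This space is invariant under
the semigroup, so it contains $U=(g,p,q)\ne0$ with $A(s)U=\lambda U$ and
$\re\lambda=0$. By \eqref{energy} and (L3), $g\in\ker\cL$.

We claim that $g=c\chi_0$. This is clear if $\cL=L_1$. If $\cL=L$ and $s>0$,
the first component of the equation shows that $v_1g\in N_0$. A combination of
$1,v_1,v_2,v_3,|v|^2$ that is divisible by $v_1$ is a constant multiple of
$v_1$, and the claim follows. The first component now reads
\[
\lambda c\chi_0=-\ii\sqrt{1+s^2}\,c\chi_1+p\cdot\chi_\perp .
\]
Thus $c=0$ and $p=0$, and the second component gives $sq=0$. Since $s>0$ or
$U\in\cN^\perp$, we get $U=0$, a contradiction.
\end{proof}

\begin{lem}\label{lemC}
Lemma \ref{lemR} applies to $A(s)$, with $\kappa$ and $m$ independent of $s$,
in the following two regions.
\begin{enumerate}
\item[\rm(1)] For small $s\ge0$, with $n=\dim\cN$. If $\cL=L$, one can take
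$\kappa=\mu/2$.
\item[\rm(2)] For large $s$, with $n=4$ and $\kappa=\mu/2$. As $s\to\infty$,
the projection $\Pi(s)$ converges in norm to
$\Pi_\infty:(g,p,q)\mapsto(0,p,q)$.
\end{enumerate}
Moreover, for any $0<r_0<r_1$ there are $C,\alpha>0$ such that
\begin{equation}\label{mid}
\|e^{tA(s)}\|\le Ce^{-\alpha t},\qquad r_0\le s\le r_1 .
\end{equation}
\end{lem}

\begin{proof}
For (1), take $T_0=T(0)$, choose $e^{-\kappa}<1$ larger than the spectral
radius of $T(0)|_{\cN^\perp}$, and use Lemma \ref{lemT}(2).

For (2), take $T_0=e^{D(s)}$. It is unitary on the fields and has norm at most
$e^{-\mu}$ on $L^2$. Hence $\Pi_0=\Pi_\infty$, and
$m=(e^{-\mu/2}-e^{-\mu})^{-1}$ works for every $s$. Now use Lemma
\ref{lemT}(3).

Finally, let $s_0>0$. By Lemmas \ref{lemG} and \ref{lemT}(2), Lemma \ref{lemR}
applies for $s$ near $s_0$ with $T_0=T(s_0)$ and $n=0$. A finite cover of
$[r_0,r_1]$ gives \eqref{mid}.
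\end{proof}

Estimate \eqref{mid} proves the gap at intermediate frequency in Theorems
\ref{thm2} and \ref{thm1}. Parts (1) and (2) give the stated numbers of
eigenvalues, with $b=\kappa$ for two species.

To locate the eigenvalues we use the symmetries of \eqref{As}. For $k=2,3$,
the reflection that changes the signs of $v_k,p_k,q_k$ commutes with $A(s)$,
and hence with $\Pi(s)$. Let $H_1$ be the subspace that is even under both
reflections. For $k=2,3$, let $H_k$ be the subspace that is odd under the
$k$-th reflection and even under the other. These three subspaces are
orthogonal and invariant, and $J=0$ on $H_2$ and $H_3$. The exchange of the
indices $2$ and $3$ commutes with $A(s)$ and maps $H_2$ onto $H_3$. For real
$s$, the antilinear map
\[
\cC(g,p,q)=\big(\overline{g(-v)},\,-\bar p,\,\bar q\big)
\]
also commutes with $A(s)$. It preserves each $H_k$, so the eigenvalues of
$A(s)$ in $H_k$ are symmetric about the real axis.

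\subsection{Asymptotics in low frequency}\label{s-low}

We identify $g$ with $(g,0,0)$, let $J$ vanish on the fields, and denote by
$\bp_k,\bq_k$ $(k=2,3)$ the unit vectors of $H$ along $p_k,q_k$. Then
\begin{equation}\label{pencil}
A(s)=A_0-\ii s\Lambda-\ii\big(\sqrt{1+s^2}-1\big)J,\qquad
\Lambda(g,p,q)=(P_rv_1P_rg,\,q,\,p).
\end{equation}
The operator $\Lambda$ is symmetric, and it is bounded from $\cD$ to $H$ by
(L1).

\begin{lem}\label{lemP}
Let $\Psi^{(0)}\in\cN\cap H_k$ be a unit eigenvector of $A_0$ whose eigenvalue
$\lambda^{(0)}$ is simple in $\cN\cap H_k$. Suppose that
$(A_0-\lambda^{(0)})W=\Lambda\Psi^{(0)}$ for some $W\in\cD\cap H_k$ orthogonal
to $\Psi^{(0)}$. Then near $s=0$ the operator $A(s)$ has an analytic eigenpair
\[
\lambda(s)=\lambda^{(0)}+\lambda^{(2)}s^2+O(s^3),\qquad
\Psi(s)=\Psi^{(0)}+\ii sW+s^2\Psi^{(2)}+O(s^3)\quad\text{in }\cD\cap H_k,
\]
where $\Psi^{(2)}\perp\Psi^{(0)}$ and
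\begin{gather}
(A_0-\lambda^{(0)})\Psi^{(2)}
=-\Lambda W+\tfrac\ii2J\Psi^{(0)}+\lambda^{(2)}\Psi^{(0)},\label{order2}\\
\lambda^{(2)}=(W,\Lambda\Psi^{(0)})-\tfrac\ii2(J\Psi^{(0)},\Psi^{(0)}).\label{second}
\end{gather}
\end{lem}

\begin{proof}
Let $Z$ be the orthogonal complement of $\Psi^{(0)}$ in $H_k$. The operator
$A_0$ is skew-adjoint on $\cN$, and by Lemma \ref{lemG} it has no imaginary
spectrum on $\cN^\perp$. So $A_0-\lambda^{(0)}$ is an isomorphism from
$\cD\cap Z$ onto $Z$. Consider the equation
$(A(s)-\lambda)(\Psi^{(0)}+U)=0$ for $(\lambda,U)\in\C\times(\cD\cap Z)$. Its
linearization at $s=0$, $\lambda=\lambda^{(0)}$, $U=0$ is
\[
(\dot\lambda,\dot U)\mapsto(A_0-\lambda^{(0)})\dot U-\dot\lambda\Psi^{(0)},
\]
an isomorphism onto $H_k$. The analytic implicit function theorem gives the
eigenpair. By \eqref{pencil}, the terms of order $s$ give $\lambda'(0)=0$ and
$\Psi'(0)=\ii W$, and those of order $s^2$ give \eqref{order2}. The inner
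product of \eqref{order2} with $\Psi^{(0)}$ is \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm1} at low frequency]
For two species, $\cN\cap H_k=\C\bq_k$ for $k=2,3$, with $A_0\bq_k=0$ and
$\Lambda\bq_k=\bp_k$. Since $A_0L_1^{-1}\chi_k=\chi_k+a^{-1}\bp_k$ and
$A_0\bp_k=\chi_k$, Lemma \ref{lemP} applies with
\begin{equation}\label{Wtwo}
\Psi^{(0)}=\bq_k,\qquad W=a(L_1^{-1}\chi_k-\bp_k),\qquad\lambda^{(2)}=-a .
\end{equation}

For one species, $A_0$ acts on $\cN$ by
\[
\chi_0\mapsto-\ii\chi_1,\quad\chi_1\mapsto-\ii\chi_0,\quad\chi_4\mapsto0,\qquad
\chi_k\mapsto-\bp_k,\quad\bp_k\mapsto\chi_k,\quad\bq_k\mapsto0\quad(k=2,3).
\]
Thus it has the simple eigenvalues $0,\pm\ii$ in each of $\cN\cap H_1$,
$\cN\cap H_2$, $\cN\cap H_3$. Recall that $A_0=L$ on $N_0^\perp$, and note that
\[
(v_1\chi_1,\chi_4)=\sqrt{2/3},\qquad
((L\mp\ii)^{-1}h_j,h_j)=(Lu_j,u_j)\pm\ii\|u_j\|^2 .
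\]
These facts give the following data for Lemma \ref{lemP}, with $k=2,3$.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c|c}
\Psi^{(0)}&\lambda^{(0)}&\Lambda\Psi^{(0)}&W&\lambda^{(2)}\\\hline
\chi_4&0&\sqrt{\frac23}\chi_1+h_4&\ii\sqrt{\frac23}\chi_0+L^{-1}h_4&-a_0\\
\frac{\chi_1\mp\chi_0}{\sqrt2}&\pm\ii&\frac{\chi_4}{\sqrt3}+\frac{h_1}{\sqrt2}&
\pm\frac{\ii\chi_4}{\sqrt3}+\frac{(L\mp\ii)^{-1}h_1}{\sqrt2}&-a_1\pm\ii b_1\\
\frac{\chi_k\pm\ii\bp_k}{\sqrt2}&\pm\ii&\frac{h_k\pm\ii\bq_k}{\sqrt2}&
\frac{(L\mp\ii)^{-1}h_k-\bq_k}{\sqrt2}&-a_2\pm\ii b_2\\
\bq_k&0&\bp_k&-\chi_k&0
\end{array}
\]
The term with $J$ in \eqref{second} contributes only in the second row, where
it equals $\pm\ii/2$.

In either model we have found $\dim\cN$ eigenvectors. For small $s$ they are
independent and their eigenvalues lie in $\re\lambda>-\kappa$. By Lemma
\ref{lemC}(1), they span $\ran\Pi(s)$ and there is no other spectrum in this
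half-plane. The exchange symmetry shows that $k=2$ and $k=3$ give the same
eigenvalues. The symmetry $\cC$ shows that, in each $H_k$, the eigenvalue near
$0$ is real and those near $\pm\ii$ are conjugate.

It remains to find the leading term of $\lambda(s)$ in the last row. There
\eqref{order2} reads $A_0\Psi^{(2)}=\Lambda\chi_k=h_k$, so
\begin{equation}\label{Wone}
\Psi(s)=\bq_k-\ii s\chi_k+s^2L^{-1}h_k+O(s^3)\quad\text{in }\cD .
\end{equation}
Let $g$ be the first component of $\Psi(s)$. As $\lambda(s)$ is real,
\eqref{energy} gives
\[
\lambda(s)\|\Psi(s)\|^2=(LP_1g,P_1g)=s^4(h_k,L^{-1}h_k)+O(s^5).
\]
Hence $\lambda(s)=-a_3s^4+O(s^5)$.
\end{proof}

\subsection{Asymptotics in high frequency}\label{s-high}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm1} at high frequency]
All limits are taken as $s\to\infty$.

\emph{Step 1: the four eigenvalues.} By Lemma \ref{lemC}(2),
$\Pi(s)\bp_2\ne0$ for large $s$. So $\ran\Pi(s)\cap H_2$ is a nonzero invariant
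space of finite dimension. Choose in it an eigenvector
$\Phi=g+p\,\bp_2+q\,\bq_2$, where $p,q\in\C$, with eigenvalue $\beta$. By
\eqref{As},
\begin{equation}\label{eig}
(\beta+\nu+\ii sv_1)g=Kg+p\chi_2,\qquad(\beta\pm\ii s)(p\pm q)=-(g,\chi_2).
\end{equation}
We have $\|g\|=\|(\Pi(s)-\Pi_\infty)\Phi\|=o(1)\|\Phi\|$. The map $\cC$
exchanges $|p+q|$ and $|p-q|$, so we may assume that $|p-q|\le|p+q|$ and
normalize $p+q=2$. Then $\Phi$ is bounded and $\|g\|\to0$. The field equations
in \eqref{eig} give
\begin{equation}\label{zeta}
\zeta:=\beta+\ii s=-\tfrac12(g,\chi_2)\to0,\qquad
p-q=\frac{(g,\chi_2)}{2\ii s-\zeta}\to0 .
\end{equation}
Thus $p,q\to1$ and $\|\Phi\|^2\to2$. Since $\beta\ne\bar\beta$, the vectors
$\Phi$, $\cC\Phi$ and their images in $H_3$ are four independent eigenvectors.
They span $\ran\Pi(s)$, and the four eigenvalues are
$\beta,\beta,\bar\beta,\bar\beta$.

\emph{Step 2: the profile of $g$.} Put $R_s=(\nu+\ii s(v_1-1))^{-1}$ and
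$w_s=\sqrt s\,R_s\chi_2$. The first equation in \eqref{eig} becomes
\[
\sqrt s\,g-pw_s=R_s(K-\zeta)\sqrt s\,g .
\]
The multiplier $\nu^{1/2}R_s$ is bounded by $\nu_0^{-1/2}$ and tends to zero
almost everywhere, hence strongly on $L^2$. Since $K$ is compact and
$\zeta\to0$, it follows that $\|\nu^{1/2}R_s(K-\zeta)\|\to0$. Therefore
\begin{equation}\label{profile}
\|\nu^{1/2}(\sqrt s\,g-pw_s)\|=o(1)\|\sqrt s\,g\| .
\end{equation}
The substitution $v_1=1+u/s$ gives
\begin{equation}\label{poisson}
\|\nu^{1/2}w_s\|^2=\int_{\R^3}\frac{\nu\,v_2^2M}{\nu^2+u^2}\,du\,dv_2\,dv_3
\longrightarrow\pi\int_{\R^2}v_2^2M(1,v_2,v_3)\,dv_2\,dv_3=\sqrt{\frac\pi{2e}},
\end{equation}
because the integrand is dominated by $Ce^{-(v_2^2+v_3^2)/4}/(\nu_0^2+u^2)$.
By \eqref{profile} and \eqref{poisson}, $\sqrt s\,g$ is bounded in $L^2$. So
the left side of \eqref{profile} tends to zero, and \eqref{zeta} yields
$\beta=-\ii s+O(s^{-1/2})$.

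\emph{Step 3: the real part.} The functions $w_s$ are bounded in $L^2$ and tend
to zero almost everywhere, hence weakly. Then $\sqrt s\,g$ also tends to zero
weakly, and $s(Kg,g)\to0$ by compactness. From \eqref{energy}, \eqref{profile}
and \eqref{poisson},
\[
s\re\beta\,\|\Phi\|^2=s(Kg,g)-s\|\nu^{1/2}g\|^2\longrightarrow-\sqrt{\frac\pi{2e}} .
\]
Since $\|\Phi\|^2\to2$, this is \eqref{limit}. The two-sided bound on
$\re\beta$ follows for $r_1$ large, and the proof of both theorems is complete.
\end{proof}

\section{The linearized system}\label{s-lin}

\subsection{Semigroup}

\begin{proof}[Proof of Theorem \ref{thmS}]
The rotation and the map \eqref{change} are unitary and have real coefficients.
So we may work in $H$, with $(g,p,q)^*=(\bar g,-\bar p,-\bar q)$. Put
$\Pi(s)=0$ for $r_0<s<r_1$, and let $S_3=e^{tA(s)}(I-\Pi(s))$. Its decay is
contained in Lemma \ref{lemC}. We only have to express $\Pi(s)$ through the
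eigenvectors.

Consider the symmetric bilinear form
$[U,U']=(U,U'^*)=\int gg'dv-p\cdot p'-q\cdot q'$. By \eqref{As},
\[
[A(s)U,U']=\int g'(\cL-\ii sv_1-\ii\theta J)g\,dv+p\cdot(g',\chi_\perp)
+p'\cdot(g,\chi_\perp)+\ii s(q\cdot p'+p\cdot q'),
\]
which is symmetric in $U$ and $U'$. For fixed $s$, any two of the eigenvectors
found in Section \ref{s-spec} have different eigenvalues or lie in different
spaces $H_k$. So they are orthogonal for $[\cdot,\cdot]$. Each such eigenvector
$\Psi$, with eigenvalue $\lambda$, is also orthogonal to $\ker\Pi(s)$. Indeed,
$A(s)-\lambda$ is onto $\ker\Pi(s)$, and
$[(A(s)-\lambda)U,\Psi]=[U,(A(s)-\lambda)\Psi]=0$.

As $s\to0$, $[\Psi,\Psi]$ tends to $-1$ on the branches that start from $\bq_k$
and to $1$ on the others. As $s\to\infty$, $[\Phi,\Phi]\to-2$. Divide each
eigenvector by a square root of this number, chosen analytically near $s=0$.
Then $\Pi(s)U=\sum_j[U,\Psi_j]\Psi_j$ at low frequency and
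$\Pi(s)U=\sum_j[U,\Phi_j]\Phi_j$ at high frequency, which gives the
decomposition. The inverse of \eqref{change} is analytic at $s=0$, so the
$\Psi_j$ are analytic in the original variables too. The statements on $\Phi_j$
follow from Step 2 of Section \ref{s-high} and from $\Phi_j\in H_2\cup H_3$.
\end{proof}

\subsection{Optimal convergence rates}

We finish by recovering the basic linear rates of \cite{LYZ}, with the
hypotheses placed on the Fourier transform of the data.

\begin{cor}
Let $U_0=(f_0,E_0,B_0)$ satisfy the constraints in \eqref{lin}. Assume that
$U_0$ and $\nabla_x^2U_0$ are square integrable, and that $\|\hat U_0(\xi)\|$
is bounded for $|\xi|\le r_0$. Then the solution of \eqref{lin} satisfies
\[
\|f(t)\|_{L^2_{x,v}}\le C(1+t)^{-\sigma_1},\quad
\|E(t)\|_{L^2_x}\le C(1+t)^{-\sigma_2},\quad
\|B(t)\|_{L^2_x}\le C(1+t)^{-\sigma_3},
\]
where $(\sigma_1,\sigma_2,\sigma_3)$ is $(\frac54,\frac54,\frac34)$ for two
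species and $(\frac58,\frac34,\frac38)$ for one species. None of these
exponents can be increased for this class of data.
\end{cor}

\begin{proof}
The constraints give $\|\hat V\|_\xi^2=\|\hat f\|^2+|\hat E|^2+|\hat B|^2$.
Apply Theorem \ref{thmS} and Plancherel's theorem. The term $S_3$ decays
exponentially. The high frequency term is $O((1+t)^{-2})$, since
$e^{-c_1t/s}\le Cs^2(1+t)^{-2}$ for $s\ge r_1$. At low frequency we use
\[
\big\||\xi|^ke^{-c|\xi|^lt}\big\|_{L^2(|\xi|\le r_0)}\asymp(1+t)^{-(2k+3)/(2l)},
\]
where $\asymp$ denotes upper and lower bounds up to constants.

Consider the branches that start from $\bq_2,\bq_3$. On them
$(\|\hat f\|,|\hat E|,|\hat B|)=(\|g\|,|p|,|q|)$ and $\lambda q=-\ii sp$. By
\eqref{Wtwo}, these three quantities have exact orders $(s,s,1)$ for two
species, with $-\lambda\asymp s^2$. By \eqref{Wone}, they have exact orders
$(s,s^3,1)$ for one species, with $-\lambda\asymp s^4$. The resulting exponents
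are $(\frac54,\frac54,\frac34)$ and $(\frac58,\frac98,\frac38)$. The seven
other one-species branches contribute $O((1+t)^{-3/4})$. This proves the upper
bounds.

The data $\hat V_0=1_{\{s\le r_0\}}\Psi_j$, with $\Psi_j$ the branch starting
from $\bq_2$, attain all the rates except that of $E$ for one species. That
rate is attained with $\Psi_1$, for which
$|\hat E|=|(g,\chi_0)|/\sqrt{1+s^2}\to1/\sqrt2$ as $s\to0$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{CIP} Cercignani C., Illner R., Pulvirenti M.: \emph{The Mathematical
Theory of Dilute Gases}. Springer, New York (1994)

\bibitem{CYZ} Chen K., Yang A., Zhong M.: Diffusion limit and the optimal
convergence rate of the classical solution to the one-species
Vlasov-Maxwell-Boltzmann system. arXiv:2504.21729

\bibitem{Duan} Duan R.J.: Dissipative property of the Vlasov-Maxwell-Boltzmann
system with a uniform ionic background. SIAM J. Math. Anal. \textbf{43},
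2732--2757 (2011)

\bibitem{DS} Duan R.J., Strain R.M.: Optimal large-time behavior of the
Vlasov-Maxwell-Boltzmann system in the whole space. Comm. Pure Appl. Math.
\textbf{64}, 1497--1546 (2011)

\bibitem{EP} Ellis R.S., Pinsky M.A.: The first and second fluid approximations
to the linearized Boltzmann equation. J. Math. Pures Appl. \textbf{54},
125--156 (1975)

\bibitem{Ge} Gervais P.: Spectral study of the linearized Boltzmann operator in
$L^2$ spaces with polynomial and Gaussian weights. arXiv:2010.10339

\bibitem{GL} Gervais P., Lods B.: Hydrodynamic limits for kinetic equations
preserving mass, momentum and energy: a spectral and unified approach in the
presence of a spectral gap. arXiv:2304.11698

\bibitem{GLPS} Golse F., Lions P.-L., Perthame B., Sentis R.: Regularity of the
moments of the solution of a transport equation. J. Funct. Anal. \textbf{76},
110--125 (1988)

\bibitem{Guo98} Guo Y.: Smooth irrotational flows in the large to the
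Euler-Poisson system in $\R^{3+1}$. Comm. Math. Phys. \textbf{195}, 249--265
(1998)

\bibitem{Guo} Guo Y.: The Vlasov-Maxwell-Boltzmann system near Maxwellians.
Invent. Math. \textbf{153}, 593--630 (2003)

\bibitem{Jo} J\"orgens K.: An asymptotic expansion in the theory of neutron
transport. Comm. Pure Appl. Math. \textbf{11}, 219--242 (1958)

\bibitem{Kato} Kato T.: \emph{Perturbation Theory for Linear Operators}.
Springer, Berlin (1995)

\bibitem{LYZ} Li H.-L., Yang T., Zhong M.: Spectrum structure and behaviors of
the Vlasov-Maxwell-Boltzmann systems. SIAM J. Math. Anal. \textbf{48}, 595--669
(2016). Theorem numbers refer to arXiv:1410.3356

\bibitem{LYZ2} Li H.-L., Yang T., Zhong M.: Spectrum analysis and optimal decay
rates of the bipolar Vlasov-Poisson-Boltzmann equations. Indiana Univ. Math. J.
\textbf{65}, 665--725 (2016)

\bibitem{LYZ3} Li H.-L., Yang T., Zhong M.: Spectrum analysis for the
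Vlasov-Poisson-Boltzmann system. Arch. Ration. Mech. Anal. \textbf{241},
311--355 (2021)

\bibitem{LYZ4} Li H.-L., Yang T., Zhong M.: Green's function and pointwise
behavior of the one-dimensional Vlasov-Maxwell-Boltzmann system.
arXiv:2207.01776

\bibitem{Pazy} Pazy A.: \emph{Semigroups of Linear Operators and Applications
to Partial Differential Equations}. Springer, New York (1983)

\bibitem{SY} Sotirov A., Yu S.-H.: On the solution of a Boltzmann system for
gas mixtures. Arch. Ration. Mech. Anal. \textbf{195}, 675--700 (2010)

\bibitem{Strain} Strain R.M.: The Vlasov-Maxwell-Boltzmann system in the whole
space. Comm. Math. Phys. \textbf{268}, 543--567 (2006)

\bibitem{Vi} Vidav I.: Spectra of perturbed semigroups with applications to
transport theory. J. Math. Anal. Appl. \textbf{30}, 264--279 (1970)

\bibitem{YZ} Yang T., Zhong M.: Diffusion limit with optimal convergence rate
of classical solutions to the Vlasov-Maxwell-Boltzmann system. Adv. Math.
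\textbf{489}, 110800 (2026)

\end{thebibliography}
\end{document}
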